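\documentclass[twoside,centertags]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\T}{\mathscr{T}}
\newcommand{\Mod}{\mathrm{Mod}_{\alpha}(\T^{\alpha})}
\newcommand{\Add}{\operatorname{Add}(\T^{\alpha})}
\newcommand{\ARO}{\mathrm{ARO}_{\alpha}}
\newcommand{\ARM}{\mathrm{ARM}_{\alpha}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\pd}{pd}
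\DeclareMathOperator{\ppd}{ppd}
\DeclareMathOperator{\pgd}{pgd}

\begin{document}

\title[A short proof of the Muro--Ravent\'os theorem]
{A short proof of the Muro--Ravent\'os theorem on transfinite Adams representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an uncountable regular cardinal and $R$ a hereditary ring.
A theorem of Muro and Ravent\'os says that the derived category $D(R)$
satisfies $\alpha$-Adams representability for objects if and only if the
$\alpha$-pure global dimension of $R$ is at most $2$, and for morphisms if and
only if this dimension is at most $1$. The last bound is also necessary when
$R$ is merely $\alpha$-coherent. We prove the whole theorem by elementary
arguments with exact triangles and projective resolutions, using neither
obstruction theory nor spectral sequences. The main step attaches to each
module an explicit cohomological functor whose representability forces the
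second $\alpha$-pure syzygy of the module to be $\alpha$-pure projective.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Brown \cite{Br62} showed that a cohomology theory defined on all spectra is
represented by a spectrum. Adams \cite{Ad71} showed that a theory defined only
on finite spectra is still the restriction of a representable one, and that
natural transformations between such restrictions come from maps of spectra.
Brown's theorem carries over to all well generated triangulated categories
\cite[Theorem 8.3.3]{Ne01}. Both halves of Adams' theorem, in contrast, can fail
in the derived category of a ring \cite{Ne97,CKN01}. Muro and Ravent\'os
\cite{MR16} studied what happens when compact objects are replaced with
$\alpha$-compact objects, for a regular cardinal $\alpha$. We adopt their
terminology.

\begin{defn*}
Let $\T$ be an $\alpha$-compactly generated triangulated category,
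$\T^{\alpha}$ its subcategory of $\alpha$-compact objects, and $S(X)$ the
restriction of $\T(-,X)$ to $\T^{\alpha}$. The following properties are called
\emph{$\alpha$-Adams representability for objects} and \emph{for morphisms},
respectively.
\begin{itemize}
\item[$\ARO$] If $F\colon(\T^{\alpha})^{\mathrm{op}}\to\Ab$ turns coproducts of
$<\alpha$ objects into products and is \emph{cohomological}, i.e.~turns exact
triangles into exact sequences, then $F\cong S(X)$ for an object $X$ of $\T$.
\item[$\ARM$] For all $X$ and $Y$ in $\T$, every natural transformation
$S(X)\to S(Y)$ has the form $S(f)$ with $f\colon X\to Y$.
\end{itemize}
\end{defn*}

The main theorem of \cite{MR16} on derived categories, Theorem 3.3 there,
relates these properties to the $\alpha$-pure global dimension
$\pgd_{\alpha}(R)$ of a ring $R$, for $\alpha>\aleph_{0}$. If $R$ is hereditary
and $\T=D(R)$, then
\[
\ARO\iff\pgd_{\alpha}(R)\leq2,\qquad \ARM\iff\pgd_{\alpha}(R)\leq1.
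\]
Moreover, $\ARM$ implies $\pgd_{\alpha}(R)\leq1$ for every $\alpha$-coherent
ring. Together with the lower bounds in \cite{BG12,BS13}, this shows for
instance that $D(\mathbb Z)$ does not satisfy $\ARM$ for any uncountable
$\alpha$. The purpose of this paper is to give a short proof of the theorem,
which is Theorem \ref{main} below.

The proof in \cite{MR16} rests on an obstruction theory for a tower of
categories of truncated Postnikov systems \cite[Section 6]{MR16}. The bounds on
$\pgd_{\alpha}(R)$ are sufficient because the obstructions vanish. For the
necessity of the bound in the case of objects, the first obstruction is
identified with a differential of the Adams spectral sequence by a calculation
with chain homotopies \cite[Theorem 7.1]{MR16}, and this differential is shown
to be non-zero in a spectral sequence of derived limits
\cite[Lemma 3.18 and Proposition 3.20]{MR16}.

For $\alpha=\aleph_{0}$, the two equivalences are due to Christensen, Keller,
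and Neeman \cite[Theorem 2.13]{CKN01}, building on \cite{Ne97,Be00}, and Bird
\cite{Bi26} has recently obtained the necessary condition for morphisms over
an arbitrary ring. We take from \cite[Section 2]{CKN01} the idea of testing
representability on extensions
\[
S(\Sigma N)\into F\onto S(M),
\]
with $M$ and $N$ modules, and the observation that over a hereditary ring such
an extension splits if $F\cong S(X)$. In that paper, non-split extensions are
detected by means of spectral sequences. The converse implication relies on a
theorem of Beligiannis \cite[Proposition 11.2]{Be00}, whose proof is not
available for uncountable $\alpha$, see \cite[Remark 2.18]{MR16}.

Two direct arguments take the place of this machinery. The first one,
Proposition \ref{necessary}, writes the relevant extension down. We let $N$ be
the third $\alpha$-pure syzygy of $M$ and define $F$ by a single pushout. A
splitting of this extension immediately splits the $\alpha$-pure projective
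resolution of $M$ at its second syzygy. The other one, Proposition \ref{bound},
bounds the projective dimension of every cohomological functor by
$\pgd_{\alpha}(R)$. It is an ordinary induction on the dimension. What remains
is to realize functors of projective dimension $\leq2$, and for that two
mapping cones suffice, just as when $\alpha=\aleph_{0}$.

No result of \cite{MR16} is used. We assume only the basic properties of
$\alpha$-compact objects and of $\alpha$-purity, which are recalled where they
are needed. We recover the general homological criteria for $\ARO$ and $\ARM$
that \cite{MR16} deduces from its obstruction theory, but we do not reconstruct
that theory, which carries further information in higher projective dimension.

\subsection*{Organization of the paper}
Section \ref{low} treats functors of small projective dimension for any
$\alpha$-compactly generated category. In Section \ref{rings} we state the
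theorem and compare $\alpha$-pure resolutions of modules with projective
resolutions of functors. The results of these two sections are known, and we
include brief proofs. Section \ref{hereditary} contains the two arguments
described above and ends with the proof of the theorem.

\section{Functors of small projective dimension}\label{low}

Fix an infinite regular cardinal $\alpha$ and an $\alpha$-compactly generated
triangulated category $\T$. We use the following standard facts
\cite{Ne01,Kr01}. The category $\T$ has coproducts, hence its idempotents split
\cite[Proposition 1.6.8]{Ne01}. The subcategory $\T^{\alpha}$ is essentially
small, triangulated, and closed under retracts and coproducts of $<\alpha$
objects. A morphism from an object of $\T^{\alpha}$ to a coproduct factors
through a subcoproduct with $<\alpha$ terms. Finally, $S(X)=0$ implies $X=0$.

Let $\Mod$ be the category of additive functors
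$(\T^{\alpha})^{\mathrm{op}}\to\Ab$ which turn coproducts of $<\alpha$ objects
into products. Products are exact in $\Ab$, so this is an abelian category with
pointwise kernels and cokernels. We write $\Hom$ for its morphism groups and
$\pd$ for projective dimension in it. All cohomological functors below are
understood to lie in $\Mod$. If two terms of a short exact sequence in $\Mod$
are cohomological then so is the third, since evaluating on an exact triangle
and its rotations yields a short exact sequence of complexes, two of which are
acyclic.

For an exact triangle
$X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{\delta}\Sigma X$, the long exact
sequence shows that the following conditions are equivalent: $S(f)$ is a
monomorphism, $S(g)$ is an epimorphism, $S(\delta)=0$. If they hold we call the
triangle \emph{pure}, and then $S(X)\into S(Y)\onto S(Z)$ is short exact.

We denote by $\Add$ the class of retracts of coproducts of $\alpha$-compact
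objects.

\begin{lem}\label{yoneda}
If $P=\coprod_{i\in I}C_{i}$ with each $C_{i}$ in $\T^{\alpha}$, restriction to
the summands gives an isomorphism $\Hom(S(P),F)\cong\prod_{i\in I}F(C_{i})$ for
any $F$ in $\Mod$. Moreover:
\begin{enumerate}
\item Every $F$ is a quotient of $S(P)$ for some such coproduct $P$.
\item If $P$ is in $\Add$, then $S(P)$ is projective and
$S\colon\T(P,X)\to\Hom(S(P),S(X))$ is bijective for all $X$.
\item Every projective object is isomorphic to $S(P)$ for some $P$ in $\Add$.
If $S(Z)$ is projective, then $Z$ is in $\Add$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $S(P)$ is the pointwise directed union of the representable
subfunctors $S(\coprod_{i\in J}C_{i})$, where $J\subset I$ has $<\alpha$
elements. Yoneda's lemma therefore gives
\[
\Hom(S(P),F)=\lim_{J}\prod_{i\in J}F(C_{i})=\prod_{i\in I}F(C_{i}).
\]
For (1), take one copy of $C$ for each element of $F(C)$, with $C$ running over
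a skeleton of $\T^{\alpha}$. The formula proves (2) for coproducts, and (2)
passes to retracts. By (1), a projective object is the image of an idempotent
endomorphism of some $S(P)$. By (2), this comes from an idempotent of $P$, which
splits. This is the first part of (3). If $S(Z)$ is projective, an isomorphism
$S(P)\cong S(Z)$ is induced by a morphism $P\to Z$, whose cone is zero because
$S$ kills it.
\end{proof}

The next result goes back to Neeman \cite{Ne97} for $\alpha=\aleph_{0}$. The
cone in the second half of its proof is the one used in \cite[Lemma 4.1]{Ne97}
and \cite[Proposition 1.2]{MR16}.

\begin{prop}\label{morphisms}
An object $X$ of $\T$ satisfies $\pd S(X)\leq1$ if and only if, for all $Y$,
every morphism $S(X)\to S(Y)$ is induced by a morphism $X\to Y$.
\end{prop}

\begin{proof}
By Lemma \ref{yoneda} there is a pure triangle
$Z\xrightarrow{u}P\xrightarrow{p}X\to\Sigma Z$ with $P$ in $\Add$. The
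inequality $\pd S(X)\leq1$ means that $S(Z)$ is projective.

Suppose that it is, so that $Z$ is in $\Add$. Given
$\tau\colon S(X)\to S(Y)$, write $\tau S(p)=S(g)$ with $g\colon P\to Y$. Then
$S(gu)=0$, hence $gu=0$, hence $g=fp$ for some $f\colon X\to Y$. As $S(p)$ is an
epimorphism, $\tau=S(f)$.

For the converse, choose $q\colon Q\to Z$ with $Q$ in $\Add$ and $S(q)$ an
epimorphism, and form an exact triangle
$Q\xrightarrow{uq}P\xrightarrow{j}Y\to\Sigma Q$. Since $S(p)$ is a cokernel of
$S(uq)$, we have $S(j)=\tau S(p)$ for some $\tau\colon S(X)\to S(Y)$. By
hypothesis $\tau=S(f)$, so $j=fp$ and $ju=0$. Therefore $u=uqt$ for some
$t\colon Z\to Q$. Cancelling the monomorphism $S(u)$ gives $S(q)S(t)=1$, so
$S(Z)$ is a retract of the projective object $S(Q)$.
\end{proof}

For the following consequence, compare \cite[Remark 11.12]{Be00} and
\cite[Corollary 2.4]{MR16}.

\begin{cor}\label{objects}
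If $F$ is in $\Mod$ and $\pd F\leq2$, then $F\cong S(X)$ for some $X$.
\end{cor}

\begin{proof}
We use induction on $\pd F$, the projective case being Lemma \ref{yoneda} (3).
Otherwise take a short exact sequence $G\into S(P)\onto F$ with $P$ in $\Add$.
Then $\pd G=\pd F-1\leq1$, so $G\cong S(Z)$ by induction. By Proposition
\ref{morphisms}, the monomorphism $S(Z)\into S(P)$ is induced by a morphism
$Z\to P$. An exact triangle $Z\to P\to X\to\Sigma Z$ on it is pure, hence
$F\cong S(X)$.
\end{proof}

These two results contain the criteria of
\cite[Corollaries 2.6, 2.14 and 2.16]{MR16}.

\begin{cor}\label{criteria}
Property $\ARM$ is equivalent to the condition that $\pd S(X)\leq1$ for all
$X$. Property $\ARO$ holds if $\pd F\leq2$ for all cohomological $F$. The two
properties hold together if and only if $\pd F\leq1$ for all cohomological $F$.
\end{cor}

\section{Purity in the derived category of a ring}\label{rings}

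From now on $\alpha>\aleph_{0}$ and $\T=D(R)$ is the derived category of right
modules over a ring $R$. Complexes are graded homologically and modules are
placed in degree $0$. For $F$ in $\Mod$ we consider the $R$-modules
\[
F_{n}=F(\Sigma^{n}R),\qquad n\in\mathbb Z,
\]
so that $S(X)_{n}=H_{n}(X)$. A general reference for the following notions is
\cite[Chapter 7]{JL89}.

\begin{defn}
A module is \emph{$\alpha$-generated} if $<\alpha$ elements generate it, and
\emph{$\alpha$-presentable} if it is the cokernel of a homomorphism between
$\alpha$-generated projective modules. We call $R$ \emph{$\alpha$-coherent} if,
among submodules of free modules, $\alpha$-generated implies
$\alpha$-presentable. This is the case when $R$ is \emph{hereditary}, i.e.~when
submodules of projective modules are projective.

A short exact sequence $L\into M\onto N$ is \emph{$\alpha$-pure} if every
homomorphism from an $\alpha$-presentable module to $N$ lifts to $M$. The
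\emph{$\alpha$-pure projective} modules are the retracts of direct sums of
$\alpha$-presentable modules. For any module $M$ we can choose $\alpha$-pure
short exact sequences
\begin{equation}\label{syzygies}
K_{n+1}\overset{i_{n}}{\into}P_{n}\overset{p_{n}}{\onto}K_{n},
\qquad n\geq0,\qquad K_{0}=M,
\end{equation}
with each $P_{n}$ $\alpha$-pure projective. We call $K_{n}$ the $n$th
\emph{$\alpha$-pure syzygy} of $M$. The \emph{$\alpha$-pure projective dimension}
$\ppd_{\alpha}(M)$ is the infimum of those $d$ for which $K_{d}$ is
$\alpha$-pure projective, or equivalently $p_{d}$ splits. By Schanuel's lemma it
does not depend on the choices. Its supremum over all $M$ is the
\emph{$\alpha$-pure global dimension} $\pgd_{\alpha}(R)$.
\end{defn}

\begin{thm}[Muro--Ravent\'os]\label{main}
Let $\alpha$ be an uncountable regular cardinal and $R$ a ring.
\begin{enumerate}
\item If $R$ is $\alpha$-coherent, then $\ARM$ for $D(R)$ implies
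$\pgd_{\alpha}(R)\leq1$.
\item If $R$ is hereditary, then $D(R)$ satisfies $\ARM$ if and only if
$\pgd_{\alpha}(R)\leq1$.
\item If $R$ is hereditary, then $D(R)$ satisfies $\ARO$ if and only if
$\pgd_{\alpha}(R)\leq2$.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{hereditary}. We need one more standard
fact. Since $R$ is a compact generator of $D(R)$, the category $D(R)^{\alpha}$
is the smallest triangulated subcategory which contains $R$ and is closed under
coproducts of $<\alpha$ objects \cite[Lemma 4.4.5]{Ne01}, see also
\cite[Lemma 5]{Kr01}.

\begin{lem}\label{compact}
The following statements hold in $D(R)$.
\begin{enumerate}
\item Every $\alpha$-compact object is isomorphic to a $K$-projective complex of
$\alpha$-generated projective modules.
\item A morphism $\varphi\colon F\to G$ of cohomological functors is an
isomorphism if $\varphi_{n}\colon F_{n}\to G_{n}$ is bijective for all $n$.
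\item If $R$ is $\alpha$-coherent, then $\alpha$-presentable modules are
$\alpha$-compact. Hence $\alpha$-pure projective modules are in $\Add$.
\end{enumerate}
\end{lem}

\begin{proof}
Morphisms between the complexes in (1) are represented by chain maps. These
complexes include $R$ and are closed under shifts, mapping cones and, by
regularity, coproducts of $<\alpha$ objects. This proves (1). Likewise, the
$\alpha$-compact objects on all of whose shifts $\varphi$ is bijective include
$R$, are closed under coproducts of $<\alpha$ objects, and form a triangulated
subcategory by the five lemma. This proves (2).

Over an $\alpha$-coherent ring, an $\alpha$-presentable module has a resolution
$Q$ by $\alpha$-generated projective modules. The bounded subcomplexes
$Q_{\leq n}$ are $\alpha$-compact, and $Q$ is isomorphic to the cone of the
endomorphism $1-\mathrm{shift}$ of the countable coproduct
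$\coprod_{n}Q_{\leq n}$. Since $\alpha>\aleph_{0}$, we obtain (3).
\end{proof}

The next lemma is proved with filtered colimits in
\cite[Lemma 3.14 and Proposition 3.16]{MR16}, following
\cite[Section 1]{CKN01}. It can also be read off from the definitions.

\begin{lem}\label{pure}
The exact triangle associated with an $\alpha$-pure short exact sequence is
pure. If $R$ is $\alpha$-coherent, then $\pd S(M)=\ppd_{\alpha}(M)$ for every
module $M$.
\end{lem}

\begin{proof}
Let $L\into M\onto N$ be $\alpha$-pure and let $C$ be a complex as in Lemma
\ref{compact} (1). A morphism $C\to N$ in $D(R)$ is represented by a chain map,
that is, by a homomorphism $\Coker(C_{1}\to C_{0})\to N$. This cokernel is
$\alpha$-presentable, so the homomorphism lifts to $M$. Thus $S(M)\to S(N)$ is an
epimorphism.

If $R$ is $\alpha$-coherent, it follows that $S$ takes the sequences
\eqref{syzygies} to short exact sequences with projective middle terms. Hence
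$\pd S(M)\leq d$ if and only if $S(p_{d})$ splits. This happens if and only if
$p_{d}$ splits, because $p_{d}$ is the value of $S(p_{d})$ at $R$.
\end{proof}

\section{Cohomological functors over a hereditary ring}\label{hereditary}

In the following lemma and two propositions, $R$ is hereditary. We first show
that $\pgd_{\alpha}(R)$ controls the projective dimension of all cohomological
functors, whether or not they are of the form $S(X)$. We then construct the
functors on which $\ARO$ is tested.

\begin{lem}\label{lift}
Let $F$ be a cohomological functor and $X$ a complex.
\begin{enumerate}
\item Any family of homomorphisms $A_{n}\to F_{n}$, $n\in\mathbb Z$, with
$\alpha$-pure projective sources is induced by a morphism
$S(\coprod_{n}\Sigma^{n}A_{n})\to F$.
\item There is a morphism $H_{0}(X)\to X$ in $D(R)$ inducing the identity on
$H_{0}$.
\item If $X$ is $\alpha$-compact, then each $H_{n}(X)$ is $\alpha$-presentable.
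\end{enumerate}
\end{lem}

\begin{proof}
In (1) we may add direct summands to the $A_{n}$ and assume that they are direct
sums of $\alpha$-presentable modules. By Lemmas \ref{compact} (3) and
\ref{yoneda} we can treat these summands one at a time. After a shift, we are
left with a homomorphism $A\to F_{0}$ where $A$ is $\alpha$-presentable. As $R$
is hereditary, there is a short exact sequence $Q_{1}\into Q_{0}\onto A$ with
$Q_{0}$ and $Q_{1}$ $\alpha$-generated projective. For $\alpha$-presentable
modules $N$, evaluation at $R$ defines a natural map
$F(N)=\Hom(S(N),F)\to\Hom_{R}(N,F_{0})$. It is bijective for $N=R$, hence for
retracts of direct sums of $<\alpha$ copies of $R$. We get a commutative diagram
with exact rows,
\[
\xymatrix@C=16pt@R=18pt{
&F(A)\ar[r]\ar[d]&F(Q_{0})\ar[r]\ar[d]^{\cong}&F(Q_{1})\ar[d]^{\cong}\\
0\ar[r]&\Hom_{R}(A,F_{0})\ar[r]&\Hom_{R}(Q_{0},F_{0})\ar[r]&\Hom_{R}(Q_{1},F_{0}).
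}
\]
The left vertical arrow is therefore surjective, which proves (1). With
$D(R)(-,X)$ in place of $F$, the same diagram exists without any restriction on
the size of $A$, $Q_{0}$ and $Q_{1}$. Taking $A=H_{0}(X)$ gives (2).

For (3), let $X$ be as in Lemma \ref{compact} (1). Its modules of boundaries are
projective, so the module of cycles $Z_{n}$ is a direct summand of $X_{n}$.
Hence $H_{n}(X)=\Coker(X_{n+1}\to Z_{n})$ is $\alpha$-presentable.
\end{proof}

\begin{prop}\label{bound}
If $F$ is cohomological and $\ppd_{\alpha}(F_{n})\leq d$ for all
$n\in\mathbb Z$, then $\pd F\leq d$. In particular,
$\pd F\leq\pgd_{\alpha}(R)$ for every cohomological functor $F$.
\end{prop}

\begin{proof}
We use induction on $d$. If $d=0$, then $P=\coprod_{n}\Sigma^{n}F_{n}$ is in
$\Add$. By Lemma \ref{lift} (1), the identity maps of the $F_{n}$ are induced by
a morphism $S(P)\to F$. This is an isomorphism by Lemma \ref{compact} (2), so
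$F$ is projective.

If $d>0$, choose a short exact sequence $G\into S(P)\onto F$ with $P$ a
coproduct of $\alpha$-compact objects. Then $G$ is cohomological, and we have
short exact sequences of modules
\[
G_{n}\into H_{n}(P)\onto F_{n}
\]
whose middle terms are $\alpha$-pure projective by Lemma \ref{lift} (3). These
sequences are $\alpha$-pure. Indeed, a homomorphism $A\to F_{n}$ with $A$
$\alpha$-presentable is induced by a morphism $S(\Sigma^{n}A)\to F$, by Lemma
\ref{lift} (1), and this morphism lifts to $S(P)$ because its source is
projective. Hence $\ppd_{\alpha}(G_{n})\leq d-1$ for all $n$. By induction
$\pd G\leq d-1$, so $\pd F\leq d$.
\end{proof}

\begin{prop}\label{necessary}
If $D(R)$ satisfies $\ARO$, then $\ppd_{\alpha}(M)\leq2$ for every module $M$.
\end{prop}

\begin{proof}
Choose sequences \eqref{syzygies} for $M$. By Lemma \ref{pure}, they remain
short exact after applying $S$. Let $\delta\colon K_{2}\to\Sigma K_{3}$ be the
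connecting morphism of $K_{3}\into P_{2}\onto K_{2}$. We know that
$S(\delta)=0$, and we must prove that $\delta=0$.

Since $\Ext^{2}_{R}(K_{1},K_{3})=0$, the morphism $\delta$ extends along
$i_{1}\colon K_{2}\into P_{1}$, say $\delta=ei_{1}$ with
$e\colon P_{1}\to\Sigma K_{3}$. Then $S(e)S(i_{1})=0$, so $S(e)=\tau S(p_{1})$
for some $\tau\colon S(K_{1})\to S(\Sigma K_{3})$. Define $F$ by pushing out
along $\tau$,
\[
\xymatrix@C=36pt@R=22pt{
S(K_{1})\ar@{^{(}->}[r]^-{S(i_{0})}\ar[d]_{\tau}\ar@{}[rd]|{\text{push}}
&S(P_{0})\ar@{->>}[r]^-{S(p_{0})}\ar[d]^{h}&S(M)\ar@{=}[d]\\
S(\Sigma K_{3})\ar@{^{(}->}[r]_-{a}&F\ar@{->>}[r]_-{b}&S(M).
}
\]
Being an extension of cohomological functors, $F$ is cohomological. By $\ARO$ we
may assume that $F=S(X)$.

We claim that the bottom row splits. Take $s\colon H_{0}(X)\to X$ as in Lemma
\ref{lift} (2) and consider $bS(s)\colon S(H_{0}(X))\to S(M)$. Its value at $R$
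is $b_{0}$, which is bijective because $H_{0}(\Sigma K_{3})=0$. At $\Sigma^{n}R$,
$n\neq0$, its source and target vanish. So $bS(s)$ is an isomorphism by Lemma
\ref{compact} (2), and the claim follows.

Let $r$ be a retraction of $a$. The modules $P_{0}$ and $P_{1}$ are in $\Add$, so
Lemma \ref{yoneda} (2) applies to both. It first gives $rh=S(g)$ for some
$g\colon P_{0}\to\Sigma K_{3}$. Since
\[
S(gi_{0}p_{1})=rhS(i_{0})S(p_{1})=ra\tau S(p_{1})=S(e),
\]
it then gives $e=gi_{0}p_{1}$. Therefore $\delta=ei_{1}=gi_{0}p_{1}i_{1}=0$, and
$p_{2}$ splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $R$ is $\alpha$-coherent and $\ARM$ holds, then
$\ppd_{\alpha}(M)=\pd S(M)\leq1$ for every module $M$, by Lemma \ref{pure} and
Proposition \ref{morphisms}. This proves (1) and the necessity of the bound in
(2). The necessity of the bound in (3) is Proposition \ref{necessary}. Both
bounds are sufficient by Proposition \ref{bound} and Corollary \ref{criteria}.
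\end{proof}

\begin{rem}
For $R$ hereditary, Lemma \ref{pure} and Proposition \ref{bound} give
\[
\sup\{\pd F\mid F\text{ cohomological}\}=\pgd_{\alpha}(R).
\]
In \cite[Corollary 3.17]{MR16} this equality is obtained under the assumption
that the left-hand side is at most $2$. In order to deduce $\ARO$ from
$\pgd_{\alpha}(R)\leq2$ we need it without that assumption. For
$\alpha=\aleph_{0}$ it follows from \cite[Propositions 11.2 and 12.8]{Be00}.
\end{rem}

\begin{rem}
The hypothesis $\alpha>\aleph_{0}$ enters only through Lemma \ref{compact}. For
$\alpha=\aleph_{0}$, the compact objects of $D(R)$ are the perfect complexes,
and they form the thick subcategory generated by $R$. Hence parts (1) and (2) of
that lemma still hold, and so does part (3) if $R$ is hereditary. The arguments
above thus also prove \cite[Theorem 2.13]{CKN01}.
\end{rem}

\end{document}
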